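\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{THM}{Theorem}[section]
\newtheorem{LEMME}{Lemma}[section]
\newtheorem{REM}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}[1]{{\bf (#1)}}
\DeclareMathOperator{\Var}{Var}

\title{Multi-level planning algorithms and the sample complexity\\ of Markov decision processes with arbitrary state space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A planner is given a simulator of a Markov decision process with $K$ actions and an arbitrary state space. It must find, to accuracy $\eps$, the optimal value and an optimal action at one state. How many simulations this takes has been open since the work of Kearns, Mansour and Ng. We prove that for horizon $H$ the answer is
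$\Theta(1)^H K^H(1+\log(1/\eps)/H)^{H-1}\eps^{-2}$, with absolute constants. For a discount factor $\gamma$, the exponent $p$ of $1/\eps$ satisfies $K\gamma^p(p-1)/(p-2)=\Theta(1)$. In particular the Monte Carlo rate $\eps^{-2}$ is never attainable, however small $\gamma$ may be. The algorithm applies the principle of multi-level stochastic approximation to each Bellman maximization. The lower bound holds for all algorithms and rests on a recursive simulation argument.
\end{abstract}

\section{Introduction}

The multi-level Monte Carlo method of Heinrich \cite{Hei01} and Giles \cite{Gil08} writes an expectation as a coarse term plus a series of corrections, and spends few samples on the corrections that are small and expensive. Frikha \cite{Fri16} showed that the same can be done with the \emph{solution} of a stochastic optimization problem. If $\theta^{*,n}$ solves the problem with bias parameter $n$, one writes
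$$
\theta^{*,m^L}=\theta^{*,1}+\sum_{\ell=1}^L\big(\theta^{*,m^\ell}-\theta^{*,m^{\ell-1}}\big)
$$
and gives each difference its own budget. We use this principle to determine the complexity of a different problem, Monte Carlo planning, where one stochastic optimization problem is nested inside another at every time step.

Consider a Markov decision process (MDP) with $K$ actions, known only through a simulator. We want the optimal value and a nearly optimal action at a given state, at a cost that does not depend on the state space. Kearns, Mansour and Ng \cite{KMN02} discovered that this is possible. For horizon $H$ and accuracy $\eps$ their sparse sampling algorithm makes $(KH/\eps)^{O(H)}$ calls, while a deterministic tree with one rewarding leaf forces about $K^H$ calls. With a discount factor $\gamma$ these bounds become
$$
\eps^{-O(\log(1/\eps))}\qquad\text{and}\qquad \eps^{-p_0},\quad p_0:=\frac{\log K}{\log(1/\gamma)} .
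$$
The problem we address is to close this gap.

Much of the later work restricts the model. When the actions must be chosen in advance, Bubeck and Munos \cite{BM10} proved that the optimal exponent is $\max(2,p_0)$. The bounds of \cite{SKM14,GVM16} depend on the number of nearly optimal states. For entropy-regularized values, \cite{GDM19} obtains $\eps^{-4}$ up to logarithms; see also \cite{MRZ25}. For the unrestricted problem, the closest result is that of Beck, Jentzen, Kleinberg and Kruse \cite{BJKK23}, who reached a cost polynomial in $1/\eps$ with a multi-level fixed point scheme. Their branching number grows polynomially in $K$ and $1/(1-\gamma)$, so that their exponent exceeds $p_0$ by an unbounded factor as $\gamma\to1$.

For a fixed horizon, planning is a nested expectation with a Lipschitz nonlinearity. The usual multi-level analysis then loses a factor $\log^2(1/\eps)$ at each nesting. Syed and Wang \cite{SW23} obtain $\eps^{-2-\eta}$ for every $\eta>0$ at fixed depth, and \cite{SHK26} develops multi-level estimators for the corresponding optimization problems. For one nested maximum, Giles and Goda \cite{GG19} reach $\eps^{-2}$ when near ties between actions are rare. We know of no earlier lower bound that goes beyond the search of a tree with noisy rewards.

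We prove matching bounds. For horizon $H$, the optimal number of calls lies between
$$
c^H K^H\Lambda^{H-1}\eps^{-2}\quad\text{and}\quad C^HK^H\Lambda^{H-1}\eps^{-2},
\qquad \Lambda:=1+\frac{\log(1/\eps)}{H},
$$
where $c$ and $C$ are absolute constants (Theorem \ref{thm:finite}). For fixed $K$ and $H$ the exact rate is thus $\eps^{-2}\log^{H-1}(1/\eps)$. For fixed $\eps$, the factor $H^{O(H)}$ of sparse sampling disappears. In the discounted case, the exponent $p$ solves
$$
K\gamma^p\,\frac{p-1}{p-2}=1
$$
up to an absolute constant factor in $K$ (Theorem \ref{thm:disc}). Hence $p$ is always within a constant factor of $\max(2,p_0)$. Yet $p>2$ for all $K$ and $\gamma$, so the formula of \cite{BM10} does not extend to feedback policies.

The upper bound depends on one estimate. The largest of $K$ means can be estimated with bias $O(2^{-L})$ and bounded variance from $O(KL)$ samples on average, where the usual multi-level bound is quadratic in $L$. We telescope over successive approximate \emph{maximizers}. A correction vanishes unless the approximate maximizer changes, and each action contributes essentially at one scale, that of its own suboptimality. A second telescopic sum, over the bias of the samples, carries the estimate through the dynamic programming equation. For the lower bound, each state hides a small perturbation at one of $K$ actions and one of $L$ scales. The planner has to search all $KL$ possibilities, and we show that these losses multiply along the time steps.

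Several tools are borrowed. Random truncation of a telescopic sum is taken from \cite{RG15,BG15}. Elimination of actions against an approximate leader comes from \cite{EMM06,KKS13}, tournaments and random walk tests from \cite{FRPU94}, and the median of means from \cite{NY83}. Priors with matching moments are a classical device for non-smooth functionals \cite{LNS99}, and couplings that agree as long as possible are studied in \cite{EKRR19}. The case $H=1$ of our result is the known complexity of the bandit problem \cite{EMM06,MT04}.

Section \ref{sec:main} sets up the model, states the results and reduces them to one estimation theorem and four lemmas. These are proved in Section \ref{sec:proofs}. Two auxiliary facts are collected in Section \ref{sec:tech}.

\section{Main results}\label{sec:main}

\subsection{Preliminaries}

The letters $c,C$ denote positive absolute constants whose values may differ between occurrences. Numbered constants are absolute and fixed. We write $\|X\|_q=(\E|X|^q)^{1/q}$ and $[K]=\{1,\dots,K\}$, with $K\ge2$.

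An MDP has a measurable state space and the action set $[K]$. To each pair $(s,a)$ it associates, measurably, the law of a reward $R$ and a next state $S'$. For $\gamma\in(0,1]$ the optimal values are given by $V_0=0$ and
$$
Q_{h+1}(s,a)=\E_{s,a}\big[R+\gamma V_h(S')\big],\qquad V_{h+1}(s)=\max_{a\in[K]}Q_{h+1}(s,a).
$$

\subsection{Main assumptions}

We make only two assumptions.
\begin{trivlist}
\item[\A{HB}] Rewards take their values in $[0,1]$.
\item[\A{HG}] A call to the simulator at $(s,a)$ returns a fresh independent copy of $(R,S')$.
\end{trivlist}
If $\gamma<1$, the values converge to $Q_\infty,V_\infty$, and $0\le Q_\infty-Q_h\le\gamma^h/(1-\gamma)$.

A \emph{planner} is a randomized algorithm that receives $K,H,\gamma,\eps$ and a state $s$, and calls the simulator adaptively. It returns a number $v$ and an action $a$ such that, for every MDP, with probability at least $2/3$,
\begin{equation}\label{eq:goal}
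|v-V_H(s)|\le\eps\qquad\text{and}\qquad Q_H(s,a)\ge V_H(s)-\eps .
\end{equation}
Let $N_{H,\gamma}(\eps)$ be the least $N$ such that some planner always makes at most $N$ calls.

\begin{REM}
Our planner calls the simulator only at $s$ and at states returned by earlier calls. Our lower bounds hold for finite MDPs, even when the planner knows the transitions, can query every state, and has to meet only one of the two requirements in \eqref{eq:goal}.
\end{REM}

\subsection{On the estimation of a largest mean}

By $K$ \emph{arms} we mean $K$ real distributions from which independent samples can be drawn.

\begin{THM}\label{thm:max}
Consider $K$ arms with means $\mu_1,\dots,\mu_K$ and variances at most a known number $\sigma^2$. Put $\mu^*=\max_a\mu_a$. For every integer $L\ge1$ there is a procedure that draws on average at most $CKL$ samples and returns $Y$ with
$$
|\E Y-\mu^*|\le 2\sigma\,2^{-L},\qquad \E(Y-\mu^*)^2\le C\sigma^2 .
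$$
\end{THM}

Only second moments are assumed, and a second moment is returned. This is what allows the result to be iterated.

\subsection{The multi-level planning method}

\begin{THM}\label{thm:upper}
Let $H,L\ge1$ be integers, let $\gamma,\eps\in(0,1]$, and put $B=\sum_{t=0}^{H-1}\gamma^t$. Then
$$
N_{H,\gamma}(\eps)\le CKH\,\max\big(1,\,C_1KL\gamma^{2+1/L}\big)^{H-1}\,(B/\eps)^{2+1/L}.
$$
\end{THM}

Fix $L$. We say that a function $f$ with values in $[0,1]$ has \emph{work} $W$ if, for every point $x$ and every $\delta\in(0,1]$, we can generate a random variable $X$ with
$$
|\E X-f(x)|\le\delta,\qquad \Var X\le1,
$$
using on average at most $W\delta^{-1/L}$ calls. In the next two lemmas all value functions are assumed to lie in $[0,1]$.

\begin{LEMME}\label{lem:maxstep}
If $Q_h$ has work $W$, then $V_h$ has work $CKLW$.
\end{LEMME}

\begin{LEMME}\label{lem:transition}
If $V_h$ has work $W$, then $Q_{h+1}$ has work $12(1+\gamma^{2+1/L}W)$.
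\end{LEMME}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Divide the rewards by $B$ and put $\eps'=\eps/B$. All values up to horizon $H$ then lie in $[0,1]$. The function $Q_1$ has work $1$. By the two lemmas, $Q_h$ has work $W_h$, where $W_{h+1}=12+C_1KL\gamma^{2+1/L}W_h$. Hence
$$
W_H\le 12H\max\big(1,C_1KL\gamma^{2+1/L}\big)^{H-1}.
$$
Regard the estimators of $Q_H(s,a)$ with bias $\eps'/4$ as $K$ arms. Select an arm and estimate its mean by Lemma \ref{lem:tournament}, both with accuracy $\eps'/8$. Outside an event of probability $2\cdot2^{-12}$, both errors are at most $\eps'/4$, and then \eqref{eq:goal} holds after rescaling. The expected number of calls is at most $CKW_H\,\eps'^{-2-1/L}$. Stopping at four times this bound adds at most $1/4$ to the probability of failure.
\end{proof}

\subsection{On the optimality of the method}\label{sec:lower}

\begin{THM}\label{thm:lower}
Let $T\ge0$ and $L\ge1$ be integers, let $\gamma\in(0,1]$, and let $H\ge T+1$, with $H=\infty$ allowed if $\gamma<1$.
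\begin{itemize}
\item[(i)] If $\eps<\gamma^T/2$, then $N_{H,\gamma}(\eps)\ge K^{T+1}/6$.
\item[(ii)] If $\eps\le\frac1{40}\big(\gamma2^{-L}/48\big)^T$, then $N_{H,\gamma}(\eps)\ge cK\,(c_1KL\gamma^2)^T\,\eps^{-2}$.
\end{itemize}
\end{THM}

Part (i) is the argument of \cite{KMN02}. For part (ii) we build a random MDP. A \emph{$\theta$-coin} produces independent signs $\pm1$ with mean $\theta$.

The states form a tree whose root has height $T$. Each pair $(s,a)$ carries a hidden parameter $\theta(s,a)$. At height $h\ge1$, the pair gives no reward and leads to a uniformly chosen one of its own $m$ children, which have height $h-1$. At height $0$, it gives a Bernoulli reward with mean $(1+\theta(s,a))/2$ and leads to an absorbing state without reward. The integer $m$ will be large.

Define sets of scales and two laws on $\R$ by
$$
D_h=\{2^{-hL-j-2}:1\le j\le L\},\qquad
\nu_+(\pm1)=\tfrac12,\qquad \nu_-(0)=\tfrac34,\quad\nu_-(\pm2)=\tfrac18 .
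$$
The laws $\nu_+$ and $\nu_-$ have the same moments up to order three. The vector of parameters at the root is fixed. The others are drawn from the top down, independently for different states given the parameters above them. For a state $s$ of height $h$ whose parent pair has parameter $\theta$, the rule is as follows.
\begin{itemize}
\item With probability $1/2$ the state is \emph{null}, that is, $\theta(s,\cdot)=0$.
\item Otherwise, draw $(a,\delta)$ uniformly in $[K]\times D_h$. Let $\beta\in\{+,-\}$ be the majority of $\delta^{-2}+1$ flips of a $\theta$-coin, and draw $\xi$ from $\nu_\beta$. Set $\theta(s,a)=\delta\xi$, and $\theta(s,a')=0$ for $a'\ne a$.
\end{itemize}

The first lemma says that a parameter is reflected in the value of its pair, with a loss that does not depend on $K$ or $L$. Let $Q(s,a)$ be the optimal action value in this tree.

\begin{LEMME}\label{lem:value}
There are numbers $\kappa_h$ and odd functions $\psi_h$, independent of $m$, with the following properties. For a pair of height $h$ with parameter $\theta$, one has $Q(s,a)\to\kappa_h+\psi_h(\theta)$ in probability as $m\to\infty$. Moreover,
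$$
\psi_h(\theta)\ge\tfrac12(\gamma/48)^h\,\theta\qquad\text{for }0\le\theta\le2^{-hL-3}.
$$
\end{LEMME}

The second lemma says that information becomes more expensive by a factor of order $KL$ at each height. An \emph{$h$-algorithm} is a randomized algorithm whose only access to the parameters is a bounded number of adaptive flips of $\theta(s,a)$-coins, for pairs of height $h$. Its \emph{cost} is the expected number of flips, the expectation including the random parameters.

\begin{LEMME}\label{lem:simulation}
Let $h<T$. For every $h$-algorithm there is an $(h+1)$-algorithm which, for every root vector, has the same output law and at most $C_2/(KL)$ times the cost.
\end{LEMME}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
We begin with (ii). Put $\theta=5\eps(48/\gamma)^T$, so that $\theta\le2^{-TL-3}$ and $\psi_T(\theta)>2\eps$. Take a planner making at most $N$ calls. Let $P_0$ be the law of its output when the root vector is zero. Let $P_a$ be that law when the root vector equals $\theta$ at $a$ and zero elsewhere.

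By Lemma \ref{lem:value}, with probability tending to one as $m\to\infty$, a correct value distinguishes the two cases, and in the second case the only correct action is $a$. The first requirement in \eqref{eq:goal} therefore gives $d_{TV}(P_0,P_a)\ge1/3-o(1)$ for each $a$. The second gives an average distance of at least $2/3-1/K-o(1)$. In either case, for large $m$,
\begin{equation}\label{eq:tv}
\frac1K\sum_a d_{TV}(P_0,P_a)\ge\frac17 .
\end{equation}

The transitions are known, so the planner is a $0$-algorithm of cost at most $N$. Applying Lemma \ref{lem:simulation} $T$ times gives a $T$-algorithm with the same output laws and cost at most $N(C_2/(KL))^T$. Let $t_a$ be its expected number of flips of root coin $a$ when the root vector is zero. By the chain rule, the relative entropy of $P_0$ with respect to $P_a$ is at most $-\frac12t_a\log(1-\theta^2)\le\theta^2t_a$. Pinsker's and Jensen's inequalities and \eqref{eq:tv} give $\sum_at_a\ge K/(25\theta^2)$. Thus $N\ge K(KL/C_2)^T/(25\theta^2)$, which is (ii).

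For (i), take the same tree with $m=1$ and deterministic rewards. Under $P_0$ all rewards vanish. Under $P_a$, one uniformly chosen pair of height $0$ among those reached by starting with action $a$ has reward one. As above, the average of $d_{TV}(P_0,P_a)$ is at least $1/6$. The executions agree until the rewarding pair is queried, so this average is at most $N/K^{T+1}$.
\end{proof}

\subsection{Complexity analysis}

\begin{THM}[Finite horizon]\label{thm:finite}
For all $K\ge2$, $H\ge1$ and $\eps\in(0,1/2)$, with $\Lambda=1+\log(1/\eps)/H$,
$$
c^H\,K^H\Lambda^{H-1}\eps^{-2}\ \le\ N_{H,1}(\eps)\ \le\ C^H\,K^H\Lambda^{H-1}\eps^{-2}.
$$
\end{THM}

\begin{proof}
Apply Theorem \ref{thm:upper} with $L=\lceil\Lambda\rceil\le2\Lambda$. Here $B=H$, $\eps^{-1/L}\le e^H$ and $H^4\le C^H$, which gives the upper bound.

For the lower bound put $T=H-1$. Suppose first that $\eps\le96^{-T}/40$. If $T=0$, Theorem \ref{thm:lower}(ii) is the claim. If $T\ge1$, apply it with the largest admissible $L$. Maximality gives $\log(1/\eps)\le CHL$, hence $\Lambda\le CL$, and the claim follows. In the remaining case $\eps>96^{-H}$, so that $\Lambda^{H-1}\eps^{-2}\le C^H$ and part (i) suffices.
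\end{proof}

\begin{THM}[Discounted problem]\label{thm:disc}
Let $K\ge2$ and $\gamma\in(0,1)$. Let $p$ be any limit point of $\log N_{\infty,\gamma}(\eps)/\log(1/\eps)$ as $\eps\to0$. Then $2<p<\infty$, $p\ge p_0$, and
\begin{equation}\label{eq:exponent}
c\ \le\ K\gamma^p\,\frac{p-1}{p-2}\ \le\ C .
\end{equation}
\end{THM}

\begin{proof}
Put $g=\log(1/\gamma)$ and $\Phi(x)=K\gamma^x(x-1)/(x-2)$. The function $\Phi$ decreases from $\infty$ to $0$ on $(2,\infty)$.

For $H=\lceil g^{-1}\log(2/((1-\gamma)\eps))\rceil$ we have $N_{\infty,\gamma}(\eps)\le N_{H,\gamma}(\eps/2)$. Theorem \ref{thm:upper} then gives, for every $L$,
$$
p\le\max\big(2+1/L,\ g^{-1}\log(C_1KL)\big).
$$
Let $x$ solve $\Phi(x)=1/C_1$ and take $L=\lceil1/(x-2)\rceil\le(x-1)/(x-2)$. Both terms of the maximum are at most $x$, so $p\le x$.

Next use Theorem \ref{thm:lower} with the largest admissible $T$. Part (i) gives $p\ge p_0$, that is, $K\gamma^p\le1$. Part (ii) gives, for every $L$,
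$$
\big(48\cdot2^L/\gamma\big)^{p-2}\ge c_1KL\gamma^2 .
$$
Taking $L$ large shows that $p>2$, so that $\Phi(p)\ge\Phi(x)=1/C_1$. If $p\ge3$, then $\Phi(p)\le2K\gamma^p\le2$. If $p<3$, take $L=\lceil1/(p-2)\rceil$. Then $(48\cdot2^L)^{p-2}\le192$, and therefore $\Phi(p)\le384/c_1$.
\end{proof}

Relation \eqref{eq:exponent} can be read in three regimes.
\begin{itemize}
\item For all parameters, $\max(2,p_0)\le p\le\max\big(3,\,p_0(1+C/\log K)\big)$. In particular $p$ is of order $\log K/(1-\gamma)$ as $\gamma\to1$.
\item If $K\gamma^2(1+\log(1/\gamma))$ is smaller than a suitable absolute constant, then $p-2$ is of exact order $K\gamma^2$.
\item If $K\gamma^2=1$ and $K\to\infty$, then $p-2\sim2\log\log K/\log K$.
\end{itemize}

\begin{REM}
We have not determined the absolute constants, nor shown that the limit point in Theorem \ref{thm:disc} is unique. In particular, for fixed $K$ our bounds do not decide whether $p/p_0\to1$ as $\gamma\to1$.
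\end{REM}

\section{Proofs of main results}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:max}}

By scaling we take $\sigma=1$. Fix an optimal arm $a^*$, and put $\Delta_a=\mu^*-\mu_a$ and $\delta_j=2^{-j}$. We use the comparisons and tournaments of Lemma \ref{lem:tournament}. We first describe a complete elimination process. The estimator will execute only a random initial part of it.

Start from $A_0=[K]$. In phase $j=0,\dots,L$, a tournament with accuracy $\delta_j$ selects a leader $b_j\in A_j$. If $j=L$, set $A_{L+1}=\{b_L\}$. If $j<L$, each $a\in A_j\setminus\{b_j\}$ is tested by a walk started at $0$. At each step we make a fresh $\delta_j$-comparison estimating $\mu_{b_j}-\mu_a$. The walk moves by $+1$ if the estimate exceeds $8\delta_j$, and by $-1$ otherwise. The test stops and the arm is kept as soon as the walk visits $-1$. The arm is removed if the walk makes $2L$ steps without doing so. The set $A_{j+1}$ consists of $b_j$ and the arms that are kept. Write $n_j=|A_j|$.

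\medskip
\noindent\textbf{Step 1: study of one test.}
Condition on the past, including $b_j$, and let $D=\mu_{b_j}-\mu_a$.

If $D\le4\delta_j$, an upward step has probability at most $4^{-12}$. To avoid $-1$ during $n$ steps the walk needs at least $n/2$ upward steps, which has probability at most $2^n4^{-6n}=2^{-11n}$. Since $D\le\Delta_a$, the expected length of any test is at most
\begin{equation}\label{eq:length}
2+2L\,\one_{\{\Delta_a>4\delta_j\}} .
\end{equation}
It also follows that the event $F=\{a^*\notin A_L\}$ satisfies
\begin{equation}\label{eq:F}
\P(F)\le L2^{-22L}\le2^{-21L}.
\end{equation}

If $D\ge16\delta_j$, a downward step has probability at most $y=(2\delta_j/D)^{12}$. The walk then visits $-1$ with probability at most $y/(1-y)\le2y$.

Suppose now that $a^*\in A_j$ and $\Delta_a\ge32\delta_j$. The leader has $\Delta_{b_j}>\Delta_a/2$ with probability at most $(2\delta_j/\Delta_a)^{12}$. Otherwise $D\ge\Delta_a/2\ge16\delta_j$. So $a$ survives the phase with probability at most $3(4\delta_j/\Delta_a)^{12}$. Consequently, for every arm with $\Delta_a>0$ and every $j<L$,
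\begin{equation}\label{eq:survive}
\P(a\in A_{j+1},\ a^*\in A_j)\le\min\big(1,(32\delta_j/\Delta_a)^{12}\big).
\end{equation}

\medskip
\noindent\textbf{Step 2: study of the gaps of the surviving arms.}
Let $Z_a=\sum_{j=1}^L4^j\Delta_a^2\one_{\{a\in A_j\}}$. We claim that $\|Z_a\|_3\le C$. We may assume $\Delta_a>0$. By \eqref{eq:survive} with $j=0$, \eqref{eq:F} and the Cauchy--Schwarz inequality,
$\P(a\in A_1,F)\le(32/\Delta_a)^62^{-10L}$. Splitting on $F$, Minkowski's inequality and \eqref{eq:survive} give
$$
\|Z_a\|_3\le\sum_{j=1}^L\min\Big(4^j\Delta_a^2,\ \frac{64^4}{4^j\Delta_a^2}\Big)+\sum_{j=1}^L4^j\,32^2\,2^{-10L/3}\le C .
$$

The following quantity will control both the variance and the cost:
$$
\Sigma=\sum_{j=1}^L\frac{4^j}{\sqrt{Kn_j}}\sum_{a\in A_j}\Delta_a^2 .
$$
List the arms in decreasing order of the last index $j$ for which they belong to $A_j$. The sets are nested, so $n_j\ge r$ whenever the $r$-th arm of the list belongs to $A_j$. H\"older's inequality yields
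$$
\Sigma\le\Big(\sum_{r=1}^K(Kr)^{-3/4}\Big)^{2/3}\Big(\sum_aZ_a^3\Big)^{1/3}\le4^{2/3}\Big(\frac1K\sum_aZ_a^3\Big)^{1/3}.
$$
Hence
\begin{equation}\label{eq:Sigma}
\E\Sigma\le C .
\end{equation}

We also need the gap of the last leader. Put $\lambda_j=\max_{a\in A_j}\mu_a-\mu_{b_j}$, so that $\|\lambda_j\|_{12}\le2^{-j}$. Since $b_j\in A_{j+1}$, the largest surviving mean decreases by at most $\lambda_j$ in phase $j$. Thus $\Delta_{b_L}\le\lambda_L+\one_F\sum_{j<L}\lambda_j$, and
\begin{equation}\label{eq:last}
\|\Delta_{b_L}\|_2\le2^{-L}+2\,\P(F)^{1/4}\le2\cdot2^{-L}.
\end{equation}

\medskip
\noindent\textbf{Step 3: definition of the estimator.}
Let $\pi_j\in\R^K$ be the uniform probability vector on $A_j$ for $j\ge1$, and set $\pi_0=0$. We estimate the telescopic sum
$$
\mu_{b_L}=\sum_{j=0}^Ly_j,\qquad y_j=\langle\pi_{j+1}-\pi_j,\mu\rangle .
$$
Put
$$
v_j=4^j\sqrt{n_j/K},\qquad u_j=1+v_1+\dots+v_j,\qquad u_0=1 .
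$$
The number $u_j$ is known before phase $j$ begins. After phase $j$, draw $\lceil Ku_j|\pi_{j+1}(a)-\pi_j(a)|\rceil$ fresh samples from each arm $a$. Let $\hat y_j$ be obtained from $y_j$ by replacing the means that occur in it by the empirical means. This takes at most $3Ku_j$ samples.

Let $\mathcal A$ be the $\sigma$-field generated by the complete elimination process. Given $\mathcal A$, the errors $\hat y_j-y_j$ are independent and centered, with variance at most $2/(Ku_j)$. They vanish when $\pi_{j+1}=\pi_j$. As the sets decrease, $\pi_{j+1}\neq\pi_j$ for at most $K$ indices $j$.

Finally, draw an independent uniform variable $U$ on $(0,1)$. We execute phase $j$ and compute $\hat y_j$ only if $U\le1/u_j$. This is possible because $(u_j)$ is increasing. The estimator is
$$
Y=\sum_{j=0}^L\omega_j\hat y_j,\qquad\omega_j=u_j\one_{\{U\le1/u_j\}} .
$$

\medskip
\noindent\textbf{Step 4: study of the bias and the variance.}
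We have $\E[\omega_j|\mathcal A]=1$ and $\E[\omega_i\omega_j|\mathcal A]=u_{\min(i,j)}$. Therefore $\E Y=\E\mu_{b_L}$, and \eqref{eq:last} bounds the bias. Write
$$
Y-\mu^*=-\Delta_{b_L}+\sum_j\omega_j(\hat y_j-y_j)+\sum_j(\omega_j-1)y_j .
$$
The first term is bounded in $L^2$ by \eqref{eq:last}. The conditional second moment of the second term is $\sum_ju_j\Var(\hat y_j|\mathcal A)\le2$. For the third term, the conditional covariance of $\omega_i$ and $\omega_j$ is $v_1+\dots+v_{\min(i,j)}$. Its conditional second moment is thus
$$
\sum_{j=1}^Lv_j\Big(\sum_{i=j}^Ly_i\Big)^2
=\sum_{j=1}^Lv_j\Big(\frac1{n_j}\sum_{a\in A_j}\Delta_a-\Delta_{b_L}\Big)^2
\le2\Sigma+4^{L+1}\Delta_{b_L}^2 ,
$$
by Jensen's inequality. The expectation of the right-hand side is at most $C$ by \eqref{eq:Sigma} and \eqref{eq:last}.

\medskip
\noindent\textbf{Step 5: study of the cost.}
Given $\mathcal A$, phase $j$ is executed with probability $1/u_j$. The estimates $\hat y_j$ therefore use on average at most $3K(L+1)$ samples. Phase $0$ uses at most $CKL$ samples. For $j\ge1$, by \eqref{eq:length}, the expected number of samples in phase $j$ given the earlier phases is at most
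$$
C4^j\Big(n_j+L\sum_{a\in A_j}4^j\Delta_a^2\Big).
$$
Multiply by $1/u_j\le4^{-j}\sqrt{K/n_j}$, sum over $j$ and take expectations. The result is at most $CKL+CKL\,\E\Sigma$, and \eqref{eq:Sigma} concludes the proof. \qed

\subsection{Proof of Lemma \ref{lem:maxstep}}

Fix $s$ and $\delta\in(0,1]$. Put $\delta_\ell=2^{\ell L}\delta/3$ and $\sigma_\ell=\min(1,\delta_{\ell+1})$. Let $J\ge0$ be the first index with $\delta_{J+1}\ge1$.

For $0\le\ell\le J$, define a sample of arm $a$ as the average of $\lceil\sigma_\ell^{-2}\rceil$ independent estimators of $Q_h(s,a)$ with bias at most $\delta_\ell$. Let $Y_\ell$ be the output of Theorem \ref{thm:max} for these arms. Since $\sigma_\ell2^{-L}\le\delta_\ell$,
$$
|\E Y_\ell-V_h(s)|\le3\delta_\ell,\qquad\Var Y_\ell\le C\sigma_\ell^2 .
$$
The decision to draw a sample depends only on the past, so expected costs multiply. As $\delta_\ell^{-1/L}\le3\cdot2^{-\ell}\delta^{-1/L}$, the expected number of calls for $Y_\ell$ is at most
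\begin{equation}\label{eq:levelcost}
CKLW\,\sigma_\ell^{-2}\,2^{-\ell}\,\delta^{-1/L}.
\end{equation}

For $\ell<J$, let $\Gamma_\ell$ be $Y_\ell$ minus the average of $\lceil\sigma_{\ell+1}^2/\sigma_\ell^2\rceil$ independent copies of $Y_{\ell+1}$. Let $\Gamma_J=Y_J$. For $\ell<J$ we have $|\E\Gamma_\ell|\le6\delta_{\ell+1}=6\sigma_\ell$, while $|\E\Gamma_J|\le4=4\sigma_J$. Hence $\E\Gamma_\ell^2\le C\sigma_\ell^2$ for all $\ell$, and the cost of $\Gamma_\ell$ again obeys a bound of the form \eqref{eq:levelcost}.

Let $M_\ell$ be independent Poisson variables with means $m_\ell=C_3\sigma_\ell^22^{\ell/2}$. With independent copies $\Gamma_\ell^{(i)}$ of $\Gamma_\ell$, set
$$
X=\sum_{\ell=0}^J\frac1{m_\ell}\sum_{i=1}^{M_\ell}\Gamma_\ell^{(i)} .
$$
The expectations telescope to $\E X=\E Y_0$, so the bias is at most $3\delta_0=\delta$. Moreover,
$$
\Var X=\sum_{\ell=0}^J\frac{\E\Gamma_\ell^2}{m_\ell}\le\frac C{C_3}\sum_{\ell\ge0}2^{-\ell/2}\le1
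$$
if $C_3$ is large enough. By \eqref{eq:levelcost}, the expected number of calls is at most $CKLW\delta^{-1/L}\sum_{\ell\ge0}2^{-\ell/2}$. \qed

\subsection{Proof of Lemma \ref{lem:transition}}

Call the simulator at $(s,a)$ to obtain $(R,S')$. Let $X$ be an estimator of $V_h(S')$ with bias at most $\delta/\gamma$; if $\delta>\gamma$, take $X=0$. In both cases $\E X^2\le5$. With probability $\gamma^2$, compute $X$ and return $R+X/\gamma$. Otherwise return $R$.

The result has mean $\E R+\gamma\E X$, which is within $\delta$ of $Q_{h+1}(s,a)$. Its second moment is at most $2+2\E X^2\le12$. Its expected cost is at most $1+\gamma^2W(\delta/\gamma)^{-1/L}$. The average of twelve independent copies has the required properties. \qed

\subsection{Proof of Lemma \ref{lem:value}}

Let $\chi_\delta(\theta)$ be the mean of the majority of $2l+1$ flips of a $\theta$-coin, where $l=\delta^{-2}/2$. Differentiating the binomial tail gives
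$$
\chi_\delta'(\theta)=(2l+1)\binom{2l}{l}4^{-l}(1-\theta^2)^l .
$$
So $\chi_\delta$ is odd, increasing, and concave on $[0,1]$. We have $\binom{2l}l4^{-l}\ge1/(2\sqrt l)$, and $(1-\theta^2)^l\ge1/2$ for $|\theta|\le\delta$. Hence
\begin{equation}\label{eq:maj}
\chi_\delta(\theta)\ge\theta/(3\delta)\qquad\text{for }0\le\theta\le\delta .
\end{equation}

Set $\kappa_0=1/2$ and $\psi_0(\theta)=\theta/2$. Define $\kappa_{h+1}$ and $\psi_{h+1}$ by $\psi_{h+1}(0)=0$ and
$$
\kappa_{h+1}+\psi_{h+1}(\theta)=\gamma\,\E\big[\kappa_h+\max_a\psi_h(\theta(s,a))\big],
$$
where $s$ has height $h$ and its parent pair has parameter $\theta$.

Suppose that $\psi_h$ is odd, increasing, and concave on $[0,1]$. Since $K\ge2$, the maximum at a non-null state is the positive part of $\psi_h(\delta\xi)$. Its mean is $\psi_h(\delta)/2$ under $\nu_+$ and $\psi_h(2\delta)/8$ under $\nu_-$. Therefore
$$
\psi_{h+1}(\theta)=\frac\gamma{4L}\sum_{\delta\in D_h}\chi_\delta(\theta)\Big(\frac{\psi_h(\delta)}2-\frac{\psi_h(2\delta)}8\Big).
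$$
By concavity each bracket is at least $\psi_h(\delta)/4>0$, so $\psi_{h+1}$ has the same three properties. If $0\le\theta\le2^{-(h+1)L-3}$, then $\theta\le\min D_h$, and \eqref{eq:maj} gives
$$
\psi_{h+1}(\theta)\ge\frac{\gamma\theta}{48}\,\min_{\delta\in D_h}\frac{\psi_h(\delta)}\delta .
$$
As $\max D_h=2^{-hL-3}$, the lower bound follows by induction.

Finally, let $e_h$ be the supremum over $\theta$ of $\E|Q(s,a)-\kappa_h-\psi_h(\theta)|$, for a pair of height $h$ with parameter $\theta$. Then $e_0=0$. The $m$ children of a pair are independent and all values lie in $[0,1]$, so $e_{h+1}\le Ke_h+m^{-1/2}$. Thus $e_h\to0$ as $m\to\infty$. \qed

\subsection{Proof of Lemma \ref{lem:simulation}}

The new algorithm runs the given one and produces the flips at height $h$ itself. It evaluates the majority $\beta$ of a state only when it can no longer answer without it.

\medskip
\noindent\textbf{Step 1: the simulation.}
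For each state $s$ of height $h$, the new algorithm privately draws $K$ sequences of fair signs and decides whether $s$ is null. If $s$ is not null, it also draws $(a,\delta)$ and a triple $(X^+,X^-,\eta)$ as in Lemma \ref{lem:coupling}. None of this requires the parameter of the parent.

Requests at a null state, or for an action other than $a$, are answered from the fair sequences. The first $\eta$ requests at $(s,a)$ are answered from the common beginning of $X^+$ and $X^-$. If a further request arrives, the algorithm flips the parent's coin $\delta^{-2}+1$ times, computes the majority $\beta$, and continues along $X^\beta$.

Each majority uses fresh flips. We may therefore regard all the majorities as drawn in advance, independently given the parameters above height $h$. The sequence supplied at $(s,a)$ is then $X^\beta$, which has the law of the flips of a $\delta\xi$-coin with $\xi\sim\nu_\beta$. So the answers have the same joint law as in Section \ref{sec:lower}, and the output law is unchanged.

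\medskip
\noindent\textbf{Step 2: study of the cost.}
Fix a state $s$ of height $h$. Let $t_a$ be the number of requests at $(s,a)$ in the execution where all $K$ coins of $s$ are given their fair sequences. The state is null with probability $1/2$, independently of all the other data. The expected number of flips of the given algorithm at $s$ is therefore at least $\frac12\sum_a\E t_a$.

Fix $a$. Condition on the internal randomness of the given algorithm, on the sequences of all other states, and on the fair sequences of $s$ for actions other than $a$. The number of requests at $(s,a)$ is then a stopping time $t$ of the sequence supplied to this coin. On the fair sequence it equals $t_a$. When $s$ is non-null with label $(a,\delta)$, the parent's coin is used exactly when $t(X^\beta)>\eta$. This is the same event as $t(X^+)>\eta$, since the two sequences share their first $\eta$ terms.

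By Lemma \ref{lem:coupling}, the expected number of flips made by the new algorithm on behalf of $s$ is at most
$$
\frac1{2KL}\sum_a\sum_{\delta\in D_h}2\delta^{-2}\,C\,\E\min(1,\delta^4t_a^2)
=\frac C{KL}\sum_a\E\sum_{\delta\in D_h}\min(\delta^{-2},\delta^2t_a^2).
$$
The numbers $\delta^{-2}$ are distinct powers of four. The inner sum thus splits into two geometric series, with total at most $3t_a$. Comparing with $\frac12\sum_a\E t_a$ and summing over $s$ proves the lemma. \qed

\section{Technical results}\label{sec:tech}

\begin{LEMME}\label{lem:tournament}
Consider arms with means $\mu_a$ and variances at most one, and let $\delta\in(0,1]$.
\begin{itemize}
\item[(i)] A mean $\mu_a$, or a difference $\mu_b-\mu_a$, can be estimated with $L^{12}$ error at most $\delta$ from at most $C\delta^{-2}$ samples. We call the estimate of a difference a \emph{$\delta$-comparison}.
\item[(ii)] Given a non-empty set $A$ of arms, one can select $b\in A$ with $\|\max_{a\in A}\mu_a-\mu_b\|_{12}\le\delta$ from at most $C|A|\delta^{-2}$ samples. We call this a \emph{tournament with accuracy $\delta$}.
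\end{itemize}
\end{LEMME}

\begin{proof}
(i) Take the median of thirteen independent averages of $n$ samples. Its error exceeds $x/\sqrt n$ only if seven of the averages have such an error. By Chebyshev's inequality this has probability at most $2^{13}x^{-14}$. The $L^{12}$ error is therefore at most $C/\sqrt n$.

(ii) In round $r=0,1,\dots$, pair the remaining arms, leaving one aside if their number is odd. Keep the apparent winner of a $(2^{-r/4}\delta/7)$-comparison in each pair, together with the arm left aside. Stop when one arm remains. Round $r$ has at most $2^{-r}|A|$ matches, so the number of samples is at most $C|A|\delta^{-2}\sum_r2^{-r/2}$. In each round, the largest remaining mean decreases by at most the absolute error of the one comparison involving a designated best remaining arm. Minkowski's inequality and $\sum_{r\ge0}2^{-r/4}<7$ give the result.
\end{proof}

\begin{LEMME}\label{lem:coupling}
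Let $\delta\le1/8$ be the inverse of an integer. Let $\P_\pm$ be the law of the sequence of flips of a $\delta\xi$-coin, where $\xi\sim\nu_\pm$ is drawn once. Let $\P_0$ be the law of a sequence of fair signs. There are random sequences $X^\pm$ with laws $\P_\pm$ and a random integer $\eta\ge0$ such that $X^+$ and $X^-$ share their first $\eta$ terms and, for every stopping time $t$,
$$
\P\big(t(X^+)>\eta\big)\le C\,\E_0\min(1,\delta^4t^2).
$$
\end{LEMME}

\begin{proof}
For a finite word $w$, write $\P_\pm(w)$ for the probability of beginning with $w$. We couple the two laws so that, for every word of length at most $\delta^{-2}$,
\begin{equation}\label{eq:agree}
\P(X^+\text{ and }X^-\text{ both begin with }w)=\min(\P_+(w),\P_-(w)).
\end{equation}
To do so, first match as much mass as possible within each word of length $\delta^{-2}$. Then match as much of the remaining mass as possible within each word that is one letter shorter, and continue down to the empty word. Once $w$ has been treated, the mass matched within $w$ is the right-hand side of \eqref{eq:agree}.

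For a sequence $x$ with partial sums $S_n$, put $r_n=\max(|S_n|,\sqrt n)$. Let $\zeta\le\delta^{-2}$ be the first $n$ with $r_n\ge1/\delta$. Since $1/\delta$ is an integer, $\delta r_n\le1$ for $n\le\zeta$, with equality at $\zeta$. Let $\eta$ be the minimum of $\zeta(X^+)$ and the length of the common beginning of $X^+$ and $X^-$.

Put $t'=\min(t,\zeta)$, and let $\rho_n^\pm$ be the density of $\P_\pm$ with respect to $\P_0$ on the first $n$ terms. If $t(X^+)>\eta$, then either the sequences differ within their first $t'(X^+)$ terms, or $t(X^+)>\zeta(X^+)$. Summing \eqref{eq:agree} over the words at which $t'$ stops, we obtain
\begin{equation}\label{eq:split}
\P\big(t(X^+)>\eta\big)\le\tfrac12\E_0|\rho^+_{t'}-\rho^-_{t'}|+\E_0\big[\rho^+_{t'}\one_{\{t>\zeta\}}\big].
\end{equation}

Let $1\le n\le\zeta$ and $G(z)=\prod_{i\le n}(1+zx_i)$, so that $\rho_n^\pm=\int G(\delta\xi)\,\nu_\pm(d\xi)$. For complex $z$ one has $|1+z|^2\le\exp(2\,\mathrm{Re}\,z+|z|^2)$. Hence
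$$
|G(z)|\le\exp\big(|z||S_n|+n|z|^2/2\big)\le e^{12}\qquad\text{for }|z|\le4/r_n .
$$
In particular $\rho_n^+\le e^{12}$. By Cauchy's estimate, the $k$-th coefficient of $G$ is at most $e^{12}(r_n/4)^k$ in absolute value. The laws $\nu_\pm$ are supported in $[-2,2]$ and have the same moments up to order three, so
$$
|\rho_n^+-\rho_n^-|\le2e^{12}\sum_{k\ge4}(\delta r_n/2)^k\le e^{12}(\delta r_n)^4 .
$$
This bound also holds for $n=0$. On $\{t>\zeta\}$ we have $\delta r_{t'}=1$. The right-hand side of \eqref{eq:split} is therefore at most $2e^{12}\delta^4\,\E_0[S_{t'}^4+t'^2]$.

Under $\P_0$, the process $S_n^4-6nS_n^2+3n^2+2n$ is a martingale. Optional stopping gives $\E_0S_{t'}^4\le6\,\E_0[t'S_{t'}^2]$, and the Cauchy--Schwarz inequality then gives $\E_0S_{t'}^4\le36\,\E_0t'^2$. It remains to note that $\delta^4t'^2\le\min(1,\delta^4t^2)$.
\end{proof}

\end{document}
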